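\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Y}{{\mathbb Y}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newenvironment{pf}[1][Proof]{\noindent{\bf #1\,\,}}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the local Brownian behavior\\ of the Airy process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the Airy process is locally Brownian in the functional sense, and of two companion theorems of Cator and Pimentel on the Hammersley model. In the filtration of the Robinson--Schensted shapes, the last-passage time is a counting process with an explicit rate. Evaluating one sum of squares at two test functions shows that this rate is nearly constant, and the martingale central limit theorem does the rest.
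\end{abstract}

\section{Introduction and results}

There are several ways to see that the Airy process resembles Brownian motion on short intervals. H\"agg \cite{H} proved it for finite dimensional distributions by analyzing Fredholm determinants. Corwin and Hammond \cite{CH} obtained absolute continuity, and with it the functional statement, by constructing the whole Airy line ensemble and establishing its resampling property; see \cite{CHH} for quantitative refinements. Cator and Pimentel \cite{CP} found a more direct route through the Hammersley last-passage model. It has three ingredients: the stationary versions of the model, a crossing lemma for geodesics, and the cube-root bound on exit points of Cator and Groeneboom \cite{CG}. This route was developed further in \cite{P,BBS}, and for exponential weights the exit point bound can now be derived from a generating function identity \cite{EJS}. Landon \cite{La} proved local Brownian behavior at the edge of Dyson Brownian motion by controlling the drift with random matrix estimates.

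Here we prove the three theorems of \cite{CP} on the Hammersley model without stationary processes, geodesics, line ensembles or determinants. We write the last-passage time as a martingale plus the integral of its growth rate, and show that in a box of side $n$ the rate is within $O(n^{-1/3})$ of a constant in $L^2$. This estimate (Lemma \ref{lem:rate}) is proved from the two branching rules for standard Young tableaux. Apart from these rules, the Robinson--Schensted correspondence and textbook weak convergence theory, we use only the convergence \eqref{eq:Airy} below. It enters once, to identify the limit as the Airy process.

The closest earlier argument is that of Marciniak, Ma\'slanka and \'Sniady \cite{MMS}. They observed that the Cauchy--Schwarz inequality with which Vershik and Kerov \cite{VK} bounded the longest increasing subsequence is almost an equality. From this they deduced that the first rows of the diagram grow like Poisson processes on windows of bounded length, extending a theorem of Aldous and Diaconis \cite{AD}. We start from the same observation. What we add is a bound of the right order on the defect in that inequality, which lets us reach windows of length $n^{2/3}$. The quadratic form that gives this bound is the Dirichlet form of the stationary Plancherel dynamics of Borodin and Olshanski \cite{BO}. Testing it by removing or adding one row imitates a familiar variational argument for many-electron ground states, in which one particle is frozen or added; see for instance \cite{HO}.

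The rest of this section fixes notation and states the theorems. Section 2 contains the estimate on the growth rate, and Sections 3, 4 and 5 deduce one theorem each.

\subsection{The Hammersley last-passage percolation model}

Take a Poisson point process of intensity $1$ in the plane. For $x,t>0$ let $L[x]_t$ be the largest number of its points in $(0,x]\times(0,t]$ that form a chain increasing in both coordinates, and put $L[x]_t:=0$ for $x\leq0$. Set
$$\cA_n(u):=\frac{L[n+2un^{2/3}]_n-2n-2un^{2/3}}{n^{1/3}}+u^2\,,\qquad u\in\R\,.$$
The Airy process $\cA$ is the stationary process with continuous paths introduced by Pr\"ahofer and Spohn \cite{PS}. As in \cite{CP}, we take from the literature the fact that
\begin{equation}\label{eq:Airy}
\cA_n\to\cA\quad\mbox{in the sense of finite dimensional distributions}
\end{equation}
(see \cite{PS}, and \cite{BO} for general space-like curves).

We write $D[a,b]$ for the space of cadlag functions with the Skorokhod topology, $\Rightarrow$ for weak convergence, and $\cB$ for a standard two-sided Brownian motion. The first result is tightness on the scale $n^{2/3}$.

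\begin{thm}\label{thm:tight}
For all $a<b$ the sequence $(\cA_n)$ is tight in $D[a,b]$, and each of its subsequential limits has continuous paths.
\end{thm}

On every shorter scale the profile is Brownian. For $s,\ell>0$ put
\begin{equation}\label{eq:Delta}
\Delta_{n,\ell}(u):=\frac{L[sn+u\ell]_n-L[sn]_n-s^{-1/2}u\ell}{s^{-1/4}\ell^{1/2}}\,.
\end{equation}

\begin{thm}\label{thm:local}
Fix $s>0$, and let $\ell_n\to\infty$ with $\ell_n=o(n^{2/3})$. Then $\Delta_{n,\ell_n}\Rightarrow\cB$ in $D[-T,T]$ for every $T>0$.
\end{thm}

The statement in \cite{CP} is the case $\ell_n=n^\gamma$, $0<\gamma<2/3$. The main result concerns the Airy process itself.

\begin{thm}\label{thm:Airy}
Let $\cA^\eps(u):=\eps^{-1/2}(\cA(\eps u)-\cA(0))$. As $\eps\downarrow0$,
$$\cA^\eps\Rightarrow\sqrt2\,\cB$$
in the space of continuous functions on $\R$, with the topology of locally uniform convergence.
\end{thm}

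\begin{rem}
Analogs of Theorems \ref{thm:tight} and \ref{thm:local} for the lattice model with exponential weights are stated without proof in \cite{CP}. We do not treat that model, nor the general initial profiles that the comparison method can handle \cite{P}.
\end{rem}

\section{Young diagrams and the growth rate}

Let $\Y$ be the set of Young diagrams, including the empty one. For $\la\in\Y$, let $|\la|$ be the number of boxes, $\la_1$ the length of the first row, and $\la^+$ the diagram obtained by adding a box to the first row. Write $\mu\nearrow\nu$ if $\nu$ is $\mu$ with one box added. Let $f_\la$ be the number of standard tableaux of shape $\la$, and put $d(\la):=f_\la/|\la|!$.

We need two classical facts; see \cite[Chapter 1]{R}. The first is the pair of branching rules, which in terms of $d$ read
\begin{equation}\label{eq:branch}
\sum_{\nu:\,\mu\nearrow\nu}d(\nu)=d(\mu)\,,\qquad\sum_{\mu:\,\mu\nearrow\nu}d(\mu)=|\nu|\,d(\nu)\,.
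\end{equation}
The second is the Robinson--Schensted bijection between permutations of $k$ letters and pairs of standard tableaux of a common shape with $k$ boxes. The length of the first row of this shape is the length of a longest increasing subsequence, and the second tableau records the shapes of the successive initial segments of the permutation. In particular $\sum_{|\la|=k}f_\la^2=k!$.

Fix $r>0$ and define
$$\psi(\la):=e^{-r^2/2}\,r^{|\la|}d(\la)\,,\qquad\rho(\la):=\frac{\psi(\la^+)}{\psi(\la)}=r\,\frac{d(\la^+)}{d(\la)}\,.$$
Then $\psi^2$ is a probability measure on $\Y$, the Poissonized Plancherel measure. Let $\Lambda$ have this law, so that $|\Lambda|$ is Poisson with mean $r^2$. Since $\la\mapsto\la^+$ is injective, we have the inequality of Vershik and Kerov,
\begin{equation}\label{eq:VK}
\E\rho(\Lambda)^2=\sum_\la\psi(\la^+)^2\leq1\,,\quad\mbox{ and hence }\quad\E\rho(\Lambda)\leq1\,.
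\end{equation}

We will see that $\rho$ is the growth rate of the last-passage time, up to a deterministic factor. To bound it from below, consider, for $F:\Y\to\R$ with $\sum_\la(1+|\la|)F(\la)^2<\infty$, the form
$$Q(F):=\sum_\la(|\la|+r^2)F(\la)^2-2r\sum_{\mu\nearrow\nu}F(\mu)F(\nu)\,.$$
Write a diagram as $(k,\mu)$, where $k\geq0$ is the length of the first row and $\mu$ consists of the other rows. The only constraint is $\mu_1\leq k$. Put $F_k(\mu):=F(k,\mu)$ if $\mu_1\leq k$, and $F_k(\mu):=0$ otherwise.

\begin{lem}\label{lem:form}
With $h:=F/\psi$,
\begin{equation}\label{eq:squares}
Q(F)=r\sum_{\mu\nearrow\nu}\psi(\mu)\psi(\nu)\big(h(\nu)-h(\mu)\big)^2\geq0\,.
\end{equation}
Moreover,
\begin{equation}\label{eq:split}
Q(F)=\sum_{k\geq0}Q(F_k)+\sum_\la\la_1F(\la)^2-2r\sum_\la F(\la)F(\la^+)\,.
\end{equation}
\end{lem}

\begin{pf}
By \eqref{eq:branch},
$$r\sum_{\nu:\,\mu\nearrow\nu}\psi(\nu)=r^2\psi(\mu)\,,\qquad r\sum_{\mu:\,\mu\nearrow\nu}\psi(\mu)=|\nu|\psi(\nu)\,.$$
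Expand the square in \eqref{eq:squares}. The terms $h(\mu)^2$ sum to $r^2\sum F^2$, the terms $h(\nu)^2$ sum to $\sum|\nu|F(\nu)^2$, and the cross terms give the rest of $Q(F)$. The cross terms are dominated by the square terms, so all series converge absolutely.

For \eqref{eq:split}, use $|(k,\mu)|=k+|\mu|$, and note that each edge of $\Y$ is either of the form $\la\nearrow\la^+$, or of the form $(k,\mu)\nearrow(k,\nu)$ with $\mu\nearrow\nu$ and $\nu_1\leq k$.
\end{pf}

If $h$ depends on the first row only, then only the edges $\la\nearrow\la^+$ contribute to \eqref{eq:squares}. Thus
\begin{equation}\label{eq:firstrow}
F(\la)=\psi(\la)g(\la_1)\quad\Longrightarrow\quad Q(F)=r\,\E\Big[\rho(\Lambda)\big(g(\Lambda_1+1)-g(\Lambda_1)\big)^2\Big]\,.
\end{equation}
The next lemma is the heart of the proof.

\begin{lem}\label{lem:rate}
For all $r\geq1$,
$$r\,\E\big(\rho(\Lambda)-1\big)^2\;\leq\;2r-\E\Lambda_1\;\leq\;5r^{1/3}\,.$$
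\end{lem}

\begin{pf}
{\it Removing a row.} Take $F=\psi$ in \eqref{eq:split}. By \eqref{eq:squares}, $Q(\psi)=0$ and every $Q(F_k)$ is nonnegative, so
$$\E\Lambda_1\leq2r\,\E\rho(\Lambda)\,.$$
Together with \eqref{eq:VK}, this gives
$$r\,\E(\rho(\Lambda)-1)^2\leq2r-2r\,\E\rho(\Lambda)\leq2r-\E\Lambda_1\,.$$

{\it Adding a row.} Let $\chi:\Z\to\R$ have finite support in $\{0,1,2,\dots\}$ and satisfy $\sum_j\chi(j)^2=1$. Put
$$J:=\sum_{j\in\Z}\big(\chi(j)-\chi(j-1)\big)^2=2-2\sum_{j\in\Z}\chi(j)\chi(j+1)\,.$$
Take $F(k,\mu):=\psi(\mu)\chi(k-\mu_1)$. Since $\chi$ vanishes on the negative integers, $F_k(\mu)=\psi(\mu)\chi(k-\mu_1)$ for all $\mu\in\Y$. By \eqref{eq:firstrow} and \eqref{eq:VK},
$$\sum_{k\geq0}Q(F_k)=rJ\,\E\rho(\Lambda)\leq rJ\,.$$
Summing first over $j=k-\mu_1$ and then over $\mu$, we also find
$$\sum_\la\la_1F(\la)^2=\E\Lambda_1+\sum_jj\chi(j)^2\,,\qquad\sum_\la F(\la)F(\la^+)=1-\frac J2\,.$$
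Insert these three relations into \eqref{eq:split}. Since $Q(F)\geq0$,
$$2r-\E\Lambda_1\leq\sum_jj\chi(j)^2+2rJ\,.$$
Now let $\chi(j)$ be proportional to the tent $(K-|j-K|)_+$, with $K\geq1$ an integer. The squared values of the tent sum to $(2K^3+K)/3$ and its squared increments sum to $2K$, so $J\leq3/K^2$. By symmetry $\sum_jj\chi(j)^2=K$. With $K=\lceil2r^{1/3}\rceil$ we obtain
$$2r-\E\Lambda_1\leq K+6r/K^2\leq5r^{1/3}\,.$$
\end{pf}

\begin{rem}
The order $r^{1/3}$ of $2r-\E\Lambda_1$ is known, from Riemann--Hilbert analysis \cite{BDJ} and from the stationary Hammersley process \cite{CG}. Above, the exponent comes from balancing $K$ against $r/K^2$.
\end{rem}

We return to the last-passage model. The following decomposition serves for all three theorems.

\begin{lem}\label{lem:decomp}
Fix $s,T>0$. There are constants $C$ and $n_0$, depending only on $s$ and $T$, such that for $n\geq n_0$ and $0<\ell\leq2n^{2/3}$,
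\begin{equation}\label{eq:decomp}
\Delta_{n,\ell}(u)=W_{n,\ell}(u)+\int_0^u\beta_{n,\ell}(v)\,dv\,,\qquad|u|\leq T\,,
\end{equation}
where the processes $W_{n,\ell}$ and $\beta_{n,\ell}$ satisfy:
\begin{itemize}
\item[(i)] $\E\beta_{n,\ell}(v)^2\leq C\ell n^{-2/3}$ for $|v|\leq T$;
\item[(ii)] if $\ell=\ell_n\to\infty$, then $W_{n,\ell}\Rightarrow\cB$ in $D[-T,T]$.
\end{itemize}
\end{lem}

\begin{pf}
Read the Poisson points of the strip $(0,\infty)\times(0,n]$ from left to right. Their abscissas form a Poisson process of rate $n$, and their heights are i.i.d.\ uniform and independent of the abscissas. Let $\la(x)$ be the Robinson--Schensted shape of the sequence of heights read up to abscissa $x$. Then $\la_1(x)=L[x]_n$.

A given chain $\emptyset\nearrow\dots\nearrow\mu$ of $k$ steps is recorded by exactly $f_\mu$ of the $k!$ permutations, so it is followed with probability $d(\mu)$. Hence $\la(x)$ is a Markov chain that jumps along $\mu\nearrow\nu$ at rate $n\,d(\nu)/d(\mu)$. There are $f_\mu$ chains ending at $\mu$, so the law of $\la(x)$ is $\psi^2$ with $r=\sqrt{xn}$. In the filtration of this Markov chain, $x\mapsto L[x]_n$ is a counting process with intensity
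$$\alpha(x):=n\,\frac{d(\la(x)^+)}{d(\la(x))}=\sqrt{n/x}\;\rho(\la(x))\,,$$
where $\rho$ is taken at $r=\sqrt{xn}$. As $\alpha\leq n$, the process
$$M(x):=L[x]_n-\int_0^x\alpha(y)\,dy$$
is a square integrable martingale, with unit jumps and predictable quadratic variation $\int_0^x\alpha(y)\,dy$. Identity \eqref{eq:decomp} holds with
$$W_{n,\ell}(u):=\frac{M(sn+u\ell)-M(sn)}{s^{-1/4}\ell^{1/2}}\,,\qquad\beta_{n,\ell}(v):=s^{1/4}\ell^{1/2}\big(\alpha(sn+v\ell)-s^{-1/2}\big)\,.$$

If $|x-sn|\leq2Tn^{2/3}$, then $r$ is of order $n$ and $\sqrt{n/x}=s^{-1/2}+O(n^{-1/3})$. Lemma \ref{lem:rate} therefore gives
\begin{equation}\label{eq:alpha}
\E\big(\alpha(x)-s^{-1/2}\big)^2=O(n^{-2/3})\,,
\end{equation}
uniformly in such $x$. This proves (i).

For (ii) we use the martingale central limit theorem \cite[Theorem 7.1.4]{EK} in the following form. Suppose that square integrable martingales started at $0$ have jumps bounded by constants tending to $0$, and that their predictable quadratic variations are continuous and converge in probability, at each time, to the elapsed time. Then the martingales converge weakly to standard Brownian motion.

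The martingale $W_{n,\ell}(u)-W_{n,\ell}(-T)$, $u\in[-T,T]$, has jumps of size $s^{1/4}\ell^{-1/2}\to0$. Its predictable quadratic variation is
$$s^{1/2}\int_{-T}^u\alpha(sn+v\ell)\,dv\,,$$
which tends to $u+T$ in $L^2$ by \eqref{eq:alpha}. So it converges to a Brownian motion started at time $-T$. Subtracting the value at $u=0$ gives (ii).
\end{pf}

\section{Proof of Theorem \ref{thm:tight}}

Tightness of $\cA_n(0)$ is contained in \eqref{eq:Airy}. A third test function proves it directly, so that Theorem \ref{thm:tight} needs no asymptotic input.

\begin{lem}\label{lem:onepoint}
$\E|\cA_n(0)|\leq7$ for all $n\geq1$.
\end{lem}

\begin{pf}
Take $r=n$, so that $L[n]_n$ has the law of $\Lambda_1$, and let $F(\la):=\psi(\la)(\la_1-2r)_+$. By \eqref{eq:firstrow} and \eqref{eq:VK}, $Q(F)\leq r$. By Cauchy--Schwarz, $\sum F(\la)F(\la^+)\leq\sum F(\la)^2$, so \eqref{eq:split} gives
$$\E(\Lambda_1-2r)_+^3=\sum_\la(\la_1-2r)F(\la)^2\leq Q(F)\leq r\,.$$
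By Jensen's inequality and Lemma \ref{lem:rate},
$$\E|\Lambda_1-2r|=2\,\E(\Lambda_1-2r)_++2r-\E\Lambda_1\leq7r^{1/3}\,.$$
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:tight}]
Choose $T$ with $[a,b]\subset[-T,T]$, and apply Lemma \ref{lem:decomp} with $s=1$ and $\ell=2n^{2/3}$:
$$\cA_n(u)=\cA_n(0)+u^2+\sqrt2\,W_{n,\ell}(u)+\sqrt2\int_0^u\beta_{n,\ell}(v)\,dv\,.$$
The first term is tight by Lemma \ref{lem:onepoint}, and the third converges to a continuous process by (ii). For the last term,
$$\Big|\int_u^{u'}\beta_{n,\ell}(v)\,dv\Big|\leq|u'-u|^{1/2}\Big(\int_{-T}^T\beta_{n,\ell}(v)^2\,dv\Big)^{1/2}\,,$$
and the second factor is bounded in $L^2$ by (i). Thus $\cA_n(a)$ is tight and, for every $\eta>0$,
$$\lim_{\delta\downarrow0}\limsup_{n\to\infty}\P\Big(\sup_{u,u'\in[a,b],\,|u-u'|\leq\delta}|\cA_n(u')-\cA_n(u)|>\eta\Big)=0\,.$$
These two properties imply tightness in $D[a,b]$ and continuity of all subsequential limits \cite[Theorem 15.5]{Bi}.
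\end{pf}

\section{Proof of Theorem \ref{thm:local}}

By Lemma \ref{lem:decomp}(i),
\begin{equation}\label{eq:error}
\E\sup_{|u|\leq T}\big|\Delta_{n,\ell}(u)-W_{n,\ell}(u)\big|\leq\int_{-T}^T\E|\beta_{n,\ell}(v)|\,dv\leq2T\sqrt{C\ell n^{-2/3}}\,.
\end{equation}
For $\ell=\ell_n=o(n^{2/3})$ the right side tends to $0$, while $W_{n,\ell_n}\Rightarrow\cB$ by Lemma \ref{lem:decomp}(ii). \hfill$\Box$

\section{Proof of Theorem \ref{thm:Airy}}

Fix $T>0$ and $\eps\in(0,1]$, and take $s=1$ and $\ell=2\eps n^{2/3}$. By \eqref{eq:Delta},
$$\cA_n^\eps(u):=\eps^{-1/2}\big(\cA_n(\eps u)-\cA_n(0)\big)=\sqrt2\,\Delta_{n,\ell}(u)+\eps^{3/2}u^2\,.$$
So \eqref{eq:error} gives, for $n\geq n_0$ and a constant $C_T$ depending only on $T$,
$$\E\sup_{|u|\leq T}\big|\cA_n^\eps(u)-\sqrt2\,W_{n,\ell}(u)\big|\leq C_T\sqrt\eps\,.$$
Let $n\to\infty$ with $\eps$ fixed. By Theorem \ref{thm:tight} and \eqref{eq:Airy}, $\cA_n\Rightarrow\cA$ in $D[-T,T]$. Since $\cA$ is continuous, it follows that $\cA_n^\eps\Rightarrow\cA^\eps$. By Lemma \ref{lem:decomp}(ii), $W_{n,\ell}\Rightarrow\cB$. The Skorokhod distance is at most the uniform distance, so every bounded $1$-Lipschitz function $\Phi$ on $D[-T,T]$ satisfies
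$$\big|\E\Phi(\cA^\eps)-\E\Phi(\sqrt2\,\cB)\big|\leq C_T\sqrt\eps\,.$$
Letting $\eps\downarrow0$ shows that $\cA^\eps\Rightarrow\sqrt2\,\cB$ in $D[-T,T]$. These processes are continuous, and on continuous functions the Skorokhod topology is the uniform one. As $T$ was arbitrary, the theorem follows. \hfill$\Box$

\end{document}
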